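\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Entanglement spectrum: Exact asymptotics in the vortex-lattice state of a weakly interacting rotating Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orbital entanglement spectrum of the exact ground state of lowest-Landau-level bosons in the limit of large filling factor. The result covers contact and Coulomb interactions and commensurate tori with arbitrarily many vortices. Up to exponentially small corrections, the spectrum is periodic in the momentum along the cut. This proves the degeneracy seen numerically for four and six vortices. The levels consist of a parabola in the particle number and free bosonic modes, all given explicitly. For contact interaction on a large torus, the soft modes have a square-root dispersion, which turns linear when the cut lies next to a condensate orbital. We also obtain the limit of the particle entanglement.
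\end{abstract}
\maketitle

\section{Introduction}

Rapidly rotating bosons in the lowest Landau level (LLL) are governed by the filling factor $\nu=N/N_V$, the number of particles per vortex. They form quantum Hall liquids at small $\nu$ and a vortex lattice at large $\nu$. Exact diagonalization on small tori puts the transition near $\nu=6$ \cite{CWG}. The Bogoliubov theory of the lattice, with its quadratic Tkachenko mode, is well developed \cite{SHM,MS}. Recently the Abrikosov energy has been minimized rigorously \cite{DS,Abr}, using the Fourier certificates that prove universal optimality of the triangular lattice \cite{OAI}.

The entanglement spectrum (ES) characterizes a phase through its ground state alone. In quantum Hall liquids it shows linearly dispersing edge modes \cite{LH,LBSH}. In superfluids it shows a tower of states and oscillator levels \cite{MG,AHL}. Liu, Guo, Vedral and Fan \cite{LGVF} computed the orbital ES of rotating bosons for $N_V=4$ and $6$. On the lattice side they found that the lowest levels of different momentum sectors approach each other, that the lowest level grows slowly with $\nu$, and that the particle entanglement falls. The closest analytical work we know is by Yoshino, Furukawa and Ueda \cite{YFU}. They found a square-root entanglement dispersion between the two components of a binary vortex lattice, within Bogoliubov and effective field theory. To our knowledge the orbital ES of a vortex lattice has not been derived, even in these approximations.

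In this work we derive it for the exact many-body ground state. Theorem 1 gives the whole ES as $\nu\to\infty$ on a fixed torus. It proves the degeneracy of Ref.~\cite{LGVF} for all levels, and shows that on wider tori the degeneracy is replaced by a periodicity. Theorem 2 gives the soft modes of this limiting spectrum on large tori, with their prefactors and finite-size dependence. The limit $N\to\infty$ is always taken first, and we do not locate the transition.

\section{Model and method}

We set $2\pi\ell^2=1$, so the periods of the torus obey $ab=N_V$. The orbitals $\psi_j$, $j\in\mathbb Z_{N_V}$, are those of Ref.~\cite{LGVF}, with creation operators $a_j^\dagger$. Block $A$ contains the orbitals $0,\dots,N_V/2-1$ and block $B$ the rest. The eigenvalues of the reduced state $\rho_A$ are written $e^{-\xi}$. They are labeled by $N_A=\sum_{j\in A}n_j$ and $K_A=\sum_{j\in A}jn_j$ (mod $N_V$). The total momentum $K$ is defined likewise.

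Let $\zeta=e^{2\pi i/N_V}$ and $\mathcal F=b^{-1}\mathbb Z\times a^{-1}\mathbb Z$. For $u=(u_1/b,u_2/a)\in\mathcal F$ the magnetic translations are
\begin{equation}
T_u\psi_j=\zeta^{u_1(j+u_2/2)}\psi_{j+u_2},\qquad T_uT_{u'}=e^{i\pi u\wedge u'}T_{u+u'},
\end{equation}
where $u\wedge u'=u_xu'_y-u_yu'_x$. Put $Z=T_{(1/b,0)}$ and $U=T_{(0,1/a)}$. On many-body states they translate all particles, so that $Z=\zeta^K$. Up to a positive factor and a constant, the Hamiltonian of Ref.~\cite{LGVF} is
\begin{equation}
H=\frac1{2N}\sum_{u\in\mathcal F\setminus0}w(u)\rho_u\rho_{-u}-Ne_0,\qquad \rho_u=\sum_{i=1}^NT_u^{(i)} .
\end{equation}
Here $w=e^{-\pi|u|^2}$ for contact interaction and $w=e^{-\pi|u|^2}/|u|$ for Coulomb interaction.

Let $d=(2/\sqrt3)^{1/2}$, and let $p=d$ or $p=\sqrt3d$. The vectors $(p,0)$ and $(p/2,1/p)$ generate a triangular lattice $L$ with spacing $d$ and unit cell area. We choose $e_0=\frac12\sum_{G\in L\setminus0}w(G)$ and consider the tori
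\begin{equation}\label{tori}
a=mp,\qquad b=R/p,\qquad N_V=mR,\qquad R\ge4\text{ even}.
\end{equation}
We assume that no prime congruent to $1$ mod $3$ divides both $m$ and $R$. This prevents rotated copies of $L$ from fitting on the torus. The two tori of Ref.~\cite{LGVF} have $p=\sqrt3d$, $m=1$ and $R=4,6$. Below, $c$ and $C$ denote positive constants independent of $N$, and $N$ is large.

The vortex lattice and its translates are
\begin{equation}
\phi=R^{-1/2}\sum_{r=0}^{R-1}i^{r^2}\psi_{mr},\qquad \phi_\tau=Z^tU^h\phi,\qquad \tau=(h,t),
\end{equation}
with $0\le h<m$ and $0\le t<R$. We call $r$ the row index. The $\phi_\tau$ form an orthonormal basis of joint eigenvectors of the $T_G$, $G\in L$, with distinct sets of eigenvalues. Up to phases they are the states $T_k\phi$, $k\in\mathcal F/L$, whose creation operators we call $b_k^\dagger$.

For a condensate in $\phi$ and $k\notin L$, the leading part of $\rho_{k+G}$ is a phase times $\sqrt N(e^{-i\pi k\wedge G}b_k^\dagger+e^{i\pi k\wedge G}b_{-k})$. Also, $\rho_G$ is a phase times $N+\sum_k(e^{2\pi iG\wedge k}-1)b_k^\dagger b_k$. The quadratic part of $H$ is therefore
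\begin{align}
H_2&=\sum_{k\neq0}\Big[D_kb_k^\dagger b_k+\tfrac12\big(\Delta_kb_k^\dagger b_{-k}^\dagger+\text{h.c.}\big)\Big]+\text{const},\\
D_k&=\sum_{G\in L}w(k+G)+\sum_{G\in L\setminus0}w(G)(\cos2\pi k\wedge G-1),\qquad
\Delta_k=\sum_{G\in L}w(k+G)e^{-2\pi ik\wedge G}.
\end{align}
With numbers in place of the $b_k$, the same form is the second variation at $\phi$ of the mean-field energy
\begin{equation}
\mathcal E(\psi)=\tfrac12\sum_{u\in\mathcal F\setminus0}w(u)F(u),\qquad F(u)=|\langle\psi|T_u|\psi\rangle|^2 .
\end{equation}

We first need the mean-field minimizers. The following lemma is not claimed as new. The method is that of Refs.~\cite{DS,Abr}, and the stability of the lattice is also studied in Refs.~\cite{ST,GST}. We give a proof of the form we use.

\medskip\noindent\textbf{Lemma 1.} \emph{For every $k\in\mathbb R^2\setminus L$ one has $D_k>|\Delta_k|$. For every normalized $\psi$,}
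\begin{equation}\label{stab}
\mathcal E(\psi)-e_0\ge c\Big(1-\sum_\tau|\langle\phi_\tau|\psi\rangle|^4\Big).
\end{equation}

\emph{Proof.} Let $w_\alpha=e^{-\pi\alpha|u|^2}$ with $\alpha>0$. We use the following computer-assisted theorem \cite{OAI}. There is a real radial Schwartz function $f$ with $f\le w_\alpha$ and $\hat f\ge0$, such that $f=w_\alpha$ and $\hat f=0$ on $L\setminus0$. Here $\hat f$ is the Fourier transform with kernel $e^{-2\pi iu\cdot u'}$. One can moreover take $f<w_\alpha$ for $0<|u|<d$ \cite{FP}. Thus $J=w_\alpha-f+\hat f$ is nonnegative, vanishes on $L\setminus0$, and is positive for $0<|u|<d$.

Expanding $|\psi\rangle\langle\psi|$ in translations gives $F(u)=N_V^{-1}\sum_{u'}F(u')e^{2\pi iu\wedge u'}$, where $u'$ runs over $\mathcal F$ modulo the periods. Poisson summation then gives $\sum_{\mathcal F}fF=\sum_{\mathcal F}\hat fF$. Poisson summation over $L$ likewise shows that $D_k$ and $\Delta_k$ are the same for $w=f$ as for $w=\hat f$. Hence, for $w=w_\alpha$,
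\begin{equation}\label{sos}
\mathcal E-e_0=\tfrac12\sum_{u\ne0}J(u)F(u),\qquad D_k=\sum_GJ(k+G),\qquad \Delta_k=\sum_GJ(k+G)e^{-2\pi ik\wedge G}.
\end{equation}
If $k\notin L$, then $J(k+G)>0$ at all three vertices $G$ of an elementary triangle containing $-k$. The three phases cannot agree, since that would force $k\in L$. So $D_k>|\Delta_k|$.

By Eq.~(\ref{sos}), a minimizer for one $\alpha$ has $F=0$ for $0<|u|<d$. It also obeys $\mathcal E\ge e_0$ for every other $\alpha$. Letting $\alpha\to\infty$ gives $\sum_{|u|=d}F(u)\ge6$.

Only six points of $\mathcal F$ have length $d$. Indeed, write such a point as $u=(xp,y/p)$ with $Rx,my\in\mathbb Z$. Then $x^2+3y^2/4=1$ or $3x^2+y^2/4=1$, according to the value of $p$. A prime $\ge5$ that divides one reduced denominator divides both, and $-3$ is a square modulo that prime. The prime is then $1$ mod $3$ and divides $m$ and $R$, which is excluded. So $6^nu\in L$ for some $n$. The form $i^2+ij+j^2$ is divisible by $4$ (by $9$) only if $i$ and $j$ are both divisible by $2$ (by $3$). Hence $u\in L$.

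Since $F\le1$, we get $F=1$ at these six points, so $\psi$ is one of the $\phi_\tau$ up to a phase. The Coulomb case follows by integrating, since there $w=\int_1^\infty(\alpha-1)^{-1/2}w_\alpha\,d\alpha$. The minimizers are nondegenerate because $D_k>|\Delta_k|$, and compactness gives Eq.~(\ref{stab}). $\square$

\medskip
Thus $H_2$ has a unique Gaussian ground state $\Omega$ and excitation energies $\omega_k=(D_k^2-|\Delta_k|^2)^{1/2}>0$. We identify an $N$-boson state with a vector in the Fock space of the modes orthogonal to $\phi$, by dropping the occupation of $\phi$ \cite{LNSS}. Let $n_\tau$ be the occupation of $\phi_\tau$, and let $\mathcal N=N-\max_\tau n_\tau$. The next lemma adapts standard multiple-well arguments \cite{HS,LNSS}.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix $0<\eta\le1/4$. There is a normalized $N$-boson state $\Phi$ with at most $\eta N$ particles outside $\phi$, such that:}

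\emph{(i) $\Phi\to\Omega$ in norm, and $\|e^{\delta\mathcal N}\Phi\|\le C$ for some fixed $\delta>0$.}

\emph{(ii) $\Phi$ is an eigenvector of every $T_G$, and $Z^R\Phi=\Phi$.}

\emph{(iii) The lowest $N_V$ levels of $H$ lie within $e^{-cN}$ of each other and at least $c$ below all others. Their spectral projector is within $e^{-cN}$ of the projector onto the orthonormal states $\Phi_\tau=Z^tU^h\Phi$.}

\medskip
\emph{Proof.} The two-body density matrix of any $N$-boson state is within $C/N$ of a mixture of states $\psi\otimes\psi$ in trace norm \cite{CKMR}. So Eq.~(\ref{stab}) gives
\begin{equation}\label{coer}
H\ge c\Big(N-N^{-1}\sum_\tau n_\tau^2\Big)-C\ge c\mathcal N-C .
\end{equation}
Write $H$ in the basis of occupations $\mathbf n=(n_\tau)$. Invariance under the $T_G$ forbids quartic terms in which exactly three mode indices coincide. Each row therefore has boundedly many off-diagonal elements, of size at most $C(\mathcal N+1)$. They change $\mathcal N$ by at most $2$. For a normalized eigenvector $\Psi$ with bounded energy $E$, put $\Psi'=e^{\delta\mathcal N}\Psi$. Then
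\begin{equation}
\langle\Psi'|H-E|\Psi'\rangle=-\tfrac12\sum_{\mathbf n,\mathbf n'}H_{\mathbf{nn}'}\big(e^{\delta\mathcal N(\mathbf n)}-e^{\delta\mathcal N(\mathbf n')}\big)^2\Psi^*_{\mathbf n}\Psi_{\mathbf n'}\le C\delta^2\langle\Psi'|\mathcal N+1|\Psi'\rangle .
\end{equation}
For small $\delta$, Eq.~(\ref{coer}) now bounds the mean of $\mathcal N$ in $\Psi'$. Half the weight of $\Psi'$ thus lies at bounded $\mathcal N$, and so
\begin{equation}\label{agmon}
\|e^{\delta\mathcal N}\Psi\|\le C .
\end{equation}

Let $H_\tau$ be the restriction of $H$ to $n_\tau\ge(1-\eta)N$. These operators are translates of each other, and their eigenvectors of bounded energy also obey Eq.~(\ref{agmon}). Let $\Phi$ be a ground state of $H_{(0,0)}$. On this subspace $H$ has no term linear in the $b_k$, and the cubic and quartic terms give
\[
\|(H-H_2)\Psi\|\le CN^{-1/2}\|(\mathcal N+1)^2\Psi\| .
\]
Use truncated eigenvectors of $H_2$ as trial states for $H_{(0,0)}$, and eigenvectors of $H_{(0,0)}$ as trial states for $H_2$. The min-max principle shows that the two lowest levels converge. Hence $\Phi$ is unique, has a gap at least $c$, and tends to $\Omega$. Uniqueness makes it an eigenvector of each $T_G$. Its $Z^R$ eigenvalue is an $m$th root of unity that tends to $1$. This proves (i) and (ii).

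$H$ does not connect different wells, so its lowest $N_V+1$ levels are at most those of $\bigoplus_\tau H_\tau$. By Eq.~(\ref{agmon}) their eigenvectors lie in the wells up to $e^{-cN}$. Since $\|H\|\le CN$, the two sets of levels agree up to $e^{-cN}$. The gap then gives the statement about projectors. $\square$

\section{Entanglement spectrum}

Let $\Psi$ be a ground state with momentum $K$, or any state of momentum $K$ in the span of the lowest $N_V$ levels. By Lemma 2, up to an error $e^{-cN}$,
\begin{equation}\label{cat}
\Psi=\sum_hz_h\,R^{-1/2}\sum_{t=0}^{R-1}\zeta^{-Kt}\Phi_{h,t},\qquad W_h=|z_h|^2,\qquad\sum_hW_h=1 .
\end{equation}
Only $h$ with $hN\equiv K$ (mod $m$) occur. For $m=1$ there is a single term. Translating the term $h$ back to $\phi$ moves block $A$ to $A_h=\{-h,\dots,N_V/2-1-h\}$.

To state the spectrum we need the covariance of $\Omega$ in the row modes $c^\dagger_{r,s}=i^{r^2}a^\dagger_{mr+s}$. For $k=(p\theta/2\pi,s/a)$ with $\theta\in2\pi\mathbb Z/R$, one has $b_k^\dagger=e^{i\pi k_xk_y}R^{-1/2}\sum_re^{i\theta r}c_{r,s}^\dagger$. The pairing amplitude of the row modes is therefore $\tilde\Delta=e^{2\pi ik_xk_y}\Delta_k$. It is $2\pi$-periodic in $\theta$, and each of the reflections $k_x\to-k_x$ and $k_y\to-k_y$ conjugates it. The symmetrized covariance of $(c_{r,s},c^\dagger_{r,-s})$, normalized to $1$ in the vacuum, has the Fourier transform
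\begin{equation}
\Gamma=\frac1\omega\begin{pmatrix}D&-\tilde\Delta\\-\tilde\Delta^*&D\end{pmatrix}.
\qquad\text{We put}\quad P=\frac{D-\mathrm{Re}\,\tilde\Delta}{\omega},\quad X=\frac{D+\mathrm{Re}\,\tilde\Delta}{\omega},\quad Y=\frac{\mathrm{Im}\,\tilde\Delta}{\omega},
\end{equation}
so that $PX-Y^2=1$. We identify a function of $\theta$ with its circulant matrix in $r$. A subscript $A$ means restriction to the rows $0,\dots,R/2-1$, and $\mathbf 1$ is the constant vector on these rows.

For each $h$ we define $N_V/2-1$ energies $\epsilon_i\in(0,\infty]$ with momenta $s_i\in\mathbb Z_m$ as follows.
\begin{itemize}
\item For $s\ne0$, restrict $\Gamma$ to the components whose orbitals lie in $A_h$, and multiply by $\sigma_z$. The $R/2$ positive eigenvalues are the numbers $\coth(\epsilon_i/2)$.
\item For $s=0$ one has $Y=0$, and we set $P=X=0$ at $\theta=0$. Let $Q$ project onto the orthogonal complement of $P_A^{1/2}\mathbf 1$. The $R/2-1$ nonzero eigenvalues of $QP_A^{1/2}X_AP_A^{1/2}Q$ are the numbers $\coth^2(\epsilon_i/2)$.
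\end{itemize}
With $P$ taken at $s=0$, we also put $\sigma^2=\mathbf 1^TP_A\mathbf 1/R$. None of these quantities depends on $N$. We compare lists of eigenvalues by ordering them, padding with zeros, and summing the absolute differences.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix a torus (\ref{tori}) and contact or Coulomb interaction. The following hold as $N\to\infty$, uniformly in $\Psi$, $N_A$ and $K_A$.}

\emph{(a) The eigenvalues of $\rho_A$ in the sectors $(N_A,K_A)$ and $(N_A,K_A+m)$ differ by at most $e^{-cN}$.}

\emph{(b) The eigenvalues in the sector $(N_A,K_A)$ differ by $o(N^{-1/2})$ from the numbers $e^{-\xi}$ with}
\begin{equation}\label{main}
\xi=\ln\frac R{W_h}+\frac12\ln(2\pi\sigma^2N)+\frac{(N_A-N/2)^2}{2\sigma^2N}+\sum_i\big[n_i\epsilon_i-\ln(1-e^{-\epsilon_i})\big].
\end{equation}
\emph{Here $h$ and the integers $n_i\ge0$ take all values with $hN_A+\sum_is_in_i\equiv K_A$ (mod $m$).}

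\medskip
The low-lying eigenvalues are of order $N^{-1/2}$, so (b) fixes each low-lying level up to $o(1)$. In particular, the lowest level is
\begin{equation}
E_{\rm en}=\tfrac12\ln(2\pi\sigma^2R^2N)-\max_h\Big[\ln W_h+\sum_i\ln(1-e^{-\epsilon_i})\Big]+o(1).
\end{equation}
The slow growth found in Ref.~\cite{LGVF} is thus asymptotically $\frac12\ln\nu$. For $m=1$, part (a) makes all $N_V$ momentum sectors degenerate, level by level. This flatness is special to $m=1$. If $m>1$ and $m$ divides $N_A$, then every sector with $m\nmid K_A$ needs at least one quantum and stays higher by a finite amount.

As an example take the four-vortex torus of Ref.~\cite{LGVF}, and write $P_1=P(\pi/2)$ and $P_2=P(\pi)$. There is a single mode, and
\begin{equation}
\sigma^2=\frac{P_1}4,\qquad e^{-\epsilon}=\Big(\frac{\sqrt{P_2}-\sqrt{P_1}}{\sqrt{P_2}+\sqrt{P_1}}\Big)^2 .
\end{equation}
For contact interaction the first few terms of the lattice sums give $P_1\approx0.456$ and $P_2\approx4.66$. Each sector then tends to an equally spaced ladder with $\epsilon\approx1.29$, and $E_{\rm en}-\frac12\ln\nu$ tends to about $2.23$.

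\emph{Proof of (a).} We first show that either block alone distinguishes the states $\Phi_\tau$. The restriction of each $\phi_\tau$ to $A$ has squared norm $1/2$. Different restrictions are not parallel, because $A$ contains at least two rows. Consider the normalized mode along the restriction of $\phi_\tau$. A particle in $\phi_\tau$ occupies it with probability $1/2$. A particle in any other $\phi_{\tau'}$ does so with probability at most $1/2-4\delta'$, for some $\delta'>0$. Let $\Pi_\tau$ project onto the states in which this mode holds at least $(1/2-2\delta')N$ particles.

We use a counting argument familiar from Ref.~\cite{Renner}. In first quantization, $\Phi_{\tau'}$ is a sum of at most $e^{Nh_2(\eta)}$ orthogonal terms, where $h_2$ is the binary entropy. In each term, at least $(1-\eta)N$ specified particles are in $\phi_{\tau'}$. For $\eta\le\delta'$, Hoeffding's inequality for each term and the Cauchy-Schwarz inequality give
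\begin{equation}
\|(1-\Pi_\tau)\Phi_\tau\|,\ \|\Pi_\tau\Phi_{\tau'}\|\le e^{N[h_2(\eta)/2-\delta'^2]}\qquad(\tau'\ne\tau).
\end{equation}
Fix $\eta$ so small that the exponent is negative, and argue in the same way for $B$. Let $M_\tau$ be the coefficient matrix of $\Phi_\tau$, with rows in $A$ and columns in $B$. Inserting these projectors gives, in trace norm,
\begin{equation}\label{orth}
\|M_\tau^\dagger M_{\tau'}\|_1,\ \|M_\tau M_{\tau'}^\dagger\|_1\le e^{-cN}\qquad(\tau\ne\tau').
\end{equation}

Write $M_h=M_{h,0}$, and let $\Pi$ project onto the sector $(N_A,K_A)$. By Eqs.~(\ref{cat}) and (\ref{orth}), $\Pi\rho_A\Pi=\sum_hW_h\Pi M_hM_h^\dagger\Pi$ up to $e^{-cN}$. The nonzero eigenvalues of this sum are those of the block matrix with entries $\sqrt{W_hW_{h'}}\,M_h^\dagger\Pi M_{h'}$. Now
\[
\Pi=R^{-1}\sum_{t=0}^{R-1}\zeta^{-K_At}Z^t\,\bar\Pi ,
\]
where $\bar\Pi$ fixes only $N_A$ and $K_A$ mod $m$. By Lemma 2(ii), $Z^t\bar\Pi M_{h'}$ equals $M_{h',t}$ multiplied on the right by an operator of norm at most $1$. So by Eq.~(\ref{orth}) only the terms with $h=h'$ and $t=0$ survive. The distance between ordered eigenvalue lists is at most the trace distance. Up to $e^{-cN}$, the spectrum in the sector is therefore that of
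\begin{equation}\label{red}
\bigoplus_h\frac{W_h}R\,M_h^\dagger\bar\Pi M_h ,
\end{equation}
which depends on $K_A$ only mod $m$. $\square$

\emph{Proof of (b).} By Eq.~(\ref{red}) we need the Schmidt spectrum of $\Phi$ for the block $A_h$, at fixed $N_A$ and at momentum $K_A-hN_A$ mod $m$. Write $\phi=(\phi_A+\phi_B)/\sqrt2$ with normalized restrictions $\phi_A$ and $\phi_B$, and put $\phi_\perp=(\phi_A-\phi_B)/\sqrt2$. Let $A'$ and $B'$ be the remaining modes of the two blocks, with occupations $\mathbf n$. With $N'=N-|\mathbf n|$,
\begin{equation}
\Phi=\sum_{n,\mathbf n}\Phi_{n,\mathbf n}|N'-n\rangle_\phi|n\rangle_{\phi_\perp}|\mathbf n\rangle,\qquad
|N'-n\rangle_\phi|n\rangle_{\phi_\perp}=\sum_jd^{N'}_{jn}\,|j\rangle_{\phi_A}|N'-j\rangle_{\phi_B}.
\end{equation}
Up to signs, the $d^{N'}_{jn}$ are the spin-$N'/2$ rotation matrix elements at angle $\pi/2$. We use two facts about them.

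First, $|d^{N'}_{jn}|\le C(N'+1)^{-1/4}$ for all $j$ and $n$ \cite{HaSc}. Second, for fixed $n$,
\[
(N'/4)^{1/4}d^{N'}_{jn}-\varphi_n\big((2j-N')/\sqrt{N'}\big)\to0
\]
uniformly in $j$. Here $\varphi_n$ is the $n$th oscillator function, with $\varphi_0^2$ the standard normal density. For $n=0$ this is the de Moivre-Laplace theorem, and $d^{N'}_{j0}$ has Gaussian tails. For larger $n$ it follows from the recurrence
\[
(2j-N')\,d^{N'}_{jn}=\sqrt{(n+1)(N'-n)}\,d^{N'}_{j,n+1}+\sqrt{n(N'-n+1)}\,d^{N'}_{j,n-1}.
\]

At fixed $N_A$, the occupations of $\phi_A$ and $\phi_B$ are determined by those of $A'$ and $B'$ respectively. The component $\Phi^{(N_A)}$ of $\Phi$ is thus a vector in the Fock space of $A'B'$, with the same Schmidt spectrum. By the first fact and Lemma 2(i), the terms with $n+|\mathbf n|>l$ contribute at most $Ce^{-\delta l/2}$ to the norm of $N^{1/4}\Phi^{(N_A)}$. The finitely many other terms converge by the second fact. So, uniformly in $N_A$,
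\begin{equation}\label{llt}
\big\|(N/4)^{1/4}\Phi^{(N_A)}-\Omega(x)\big\|\to0,\qquad \Omega(x)=\sum_{n,\mathbf n}\varphi_n(x)\Omega_{n,\mathbf n}|\mathbf n\rangle,\qquad x=\frac{2N_A-N}{\sqrt N}.
\end{equation}
The reduced density matrices then converge in trace norm.

The vector $\Omega(x)$ is the wave function of $\Omega$ at the value $x$ of the coordinate of $\phi_\perp$. This coordinate belongs to the $s=0$ modes, which are uncorrelated with the others. Let $x_r=c_{r,0}+c_{r,0}^\dagger$, with the $\theta=0$ component removed. The $s=0$ wave function is $\exp(-\frac14\sum_{r,r'}x_rX_{rr'}x_{r'})$, the $x_r$ have covariance $P$, and $x=2R^{-1/2}\sum_{r<R/2}x_r$. Hence $\|\Omega(x)\|^2$ is the normal density with variance $4\sigma^2$. This gives the second and third terms of Eq.~(\ref{main}).

Changing $x$ only displaces the normalized Gaussian state. A displacement is a product of unitaries on $A'$ and $B'$, and here it preserves $K_A$ mod $m$. The reduced state is therefore, up to a unitary, an $x$-independent product of thermal modes. Its symplectic eigenvalues are $\coth(\epsilon_i/2)$ \cite{PE}. For $s\ne0$ they come from the restricted $\Gamma$. For $s=0$, fixing $x$ changes the covariance of the $x_r$ to
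\[
P_A-\frac{P_A\mathbf 1\mathbf 1^TP_A}{\mathbf 1^TP_A\mathbf 1}=P_A^{1/2}QP_A^{1/2}.
\]
The conjugate momenta of $A'$ keep the covariance $X_A$. These are the $\epsilon_i$ defined above. $\square$

\medskip
Now we turn to large tori with contact interaction. Let $q=2\pi s/a$, with $|s|\le m/2$, be the wave number along the cut. Put $\varrho=|q|+1/b$. We call $(h,s)$ \emph{regular} if $|s|\le\min(h,m-1-h)$. This means that the orbitals $mr+h\pm s$ lie in the same block as the condensate orbital $mr+h$. For fixed $s$, all but at most $2|s|$ of the $m$ values of $h$ are regular. Define
\begin{align}
\beta&=\sum_Ge^{-\pi|G|^2}\approx1.160,\qquad \beta_4=\sum_G(\pi|G|^2)^2e^{-\pi|G|^2}\approx2.113,\\
\kappa&=\frac2\pi\sqrt{\frac{\beta}{\beta_4-\beta}},\qquad
v=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\frac{P_0(\theta)}{4\sin^2(\theta/2)},\qquad \gamma=\frac{2p}{\pi^2\kappa v},
\end{align}
where $P_0$ is $P$ at $s=0$. In the next theorem and its proof, all constants are independent of $m$, $R$, $h$ and $s$.

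\medskip\noindent\textbf{Theorem 2.} \emph{For contact interaction, $\sigma^2N=2v\nu m\,[1+O(1/R)]$. For small $\varrho$, the energies $\epsilon_i$ at wave number $q$ behave as follows, with relative errors $O(\sqrt\varrho)$.}

\emph{(a) If $(h,s)$ is regular, the two lowest are}
\begin{equation}\label{sqrt}
\epsilon_+=\sqrt{\gamma|q|\tanh(|q|b/4)},\qquad \epsilon_-=\sqrt{\gamma|q|\coth(|q|b/4)},
\end{equation}
\emph{and all others exceed $c$. At $q=0$ the first mode is absent and $\epsilon_-=\sqrt{4\gamma/b}$.}

\emph{(b) If $(h,s)$ is not regular, the lowest is $v\gamma|q|$, and all others exceed $c\,\epsilon_+$.}

\medskip
For $|q|b\gg1$ the two modes in (a), one for each cut, both become $\sqrt{\gamma|q|}$. At fixed aspect ratio they scale as $a^{-1/2}$, in contrast with the $a^{-1}$ of a quantum Hall edge. The same number $v$ sets the curvature of the parabola in Eq.~(\ref{main}). Part (b) shows that a linear branch can occur deep in the vortex lattice, so such a branch alone does not identify a liquid.

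\emph{Proof.} We begin with the long-wavelength behavior of $\Gamma$. Poisson summation gives
\[
D_k=2\sum_Ge^{-\pi|G|^2}\cos(2\pi k\wedge G)-\beta,\qquad \sum_G\pi|G|^2e^{-\pi|G|^2}=\beta/2 .
\]
In complex notation, $\Delta_k=e^{-\pi|k|^2}\sum_Ge^{-\pi|G|^2-2\pi k^*G}$. Sixfold symmetry then gives
\begin{equation}
D_k=\beta-\pi\beta|k|^2+\tfrac{\pi^2}2\beta_4|k|^4+O(|k|^6),\qquad \Delta_k=\beta e^{-\pi|k|^2}+O(|k|^6).
\end{equation}
So $\omega^2=\pi^2\beta(\beta_4-\beta)|k|^4+O(|k|^6)$. The first shell alone shows that $\beta_4>2>\beta$. Away from $k=0$, both $\omega$ and $D+\mathrm{Re}\,\tilde\Delta$ are positive by Lemma 1.

Put $\mu=|q|/p$, $\kappa'=4\pi^2\kappa/p^2$ and $\mathcal L=2\cosh\mu-2\cos\theta$. For $|\theta|\le\pi$ we obtain
\begin{equation}\label{symb}
X=\kappa'\mathcal L^{-1}+O(1),\qquad c\mathcal L\le X^{-1}\le C\mathcal L,\qquad Y^2/X\le C\mu^2,\qquad |X^{-1}-P_0|\le C\mu^2 .
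\end{equation}
The third bound holds because $\mathrm{Im}\,\tilde\Delta$ is odd in both $k_x$ and $k_y$, so it is $O(|\theta|\mu)$. For the fourth, note that $\omega^2$ and $\mathrm{Re}\,\tilde\Delta$ are smooth and even in $k_y$, and that $\omega^2$ vanishes to fourth order. Hence $\omega^2$ differs from its value at $\mu=0$ by $O(\mu^2(\theta^2+\mu^2))$, and $\omega$ differs by $O(\mu^2)$. The expansion also shows that $P_0/[4\sin^2(\theta/2)]$ is smooth and positive.

(a) Let $s\ne0$. In the basis $(1,\pm1)/\sqrt2$, the matrix $\sigma_z$ becomes $\sigma_x$ and
\begin{equation}
\Gamma=\begin{pmatrix}P&iY\\-iY&X\end{pmatrix}=\Xi\,\Xi^\dagger,\qquad \Xi=\begin{pmatrix}X^{-1/2}&iYX^{-1/2}\\0&X^{1/2}\end{pmatrix}.
\end{equation}
In the regular case both components are restricted by the same row projector $\Pi_A$. The numbers $\lambda_i=\coth(\epsilon_i/2)$ are then the positive eigenvalues of the Hermitian matrix $\Xi^\dagger\Pi_A\sigma_x\Xi$. Its upper diagonal block is zero, and its upper off-diagonal block is $X^{-1/2}\Pi_AX^{1/2}$. Its lower diagonal block has norm at most $2\|YX^{-1/2}\|\,\|X^{1/2}\|\le C$. By Weyl's inequality, up to $O(1)$ the $\lambda_i$ are the square roots of the eigenvalues of $S^{1/2}X_AS^{1/2}$, where $S=(X^{-1})_A$.

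The Green function $\mathcal L^{-1}$ on the ring has the kernel
\[
\mathcal G(r)=\frac{\cosh\mu(R/2-r)}{2\sinh\mu\,\sinh(\mu R/2)},\qquad 0\le r\le R .
\]
Split it into a Dirichlet part and a harmonic part:
\begin{equation}\label{green}
(\mathcal L^{-1})_A=(\mathcal L_A)^{-1}+g_+y_+y_+^T+g_-y_-y_-^T .
\end{equation}
Here $y_\pm$ are the even and odd solutions of $\mathcal Ly=0$ in $A$ with boundary values $y(R/2)=1$ and $y(-1)=\pm1$. They are proportional to a hyperbolic cosine and sine. The coefficients are
\begin{equation}
g_\pm=\tfrac12\big[\mathcal G(0)\pm\mathcal G(R/2+1)\big]=\frac{1+O(\varrho)}{4\mu\,[\tanh(\mu R/4)]^{\pm1}} .
\end{equation}
By Eq.~(\ref{symb}), $S\le C\mathcal L_A$. So the Dirichlet part and the remainder $X-\kappa'\mathcal L^{-1}$ contribute only $O(1)$ to $S^{1/2}X_AS^{1/2}$. Reflection symmetry gives $y_+^TSy_-=0$. Thus two eigenvalues equal $\kappa'g_\pm\,y_\pm^TSy_\pm+O(1)$, and the rest are bounded.

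Since $\|y_\pm\|^2\le C/\mu$, replacing $S$ by $(P_0)_A$ changes $y_\pm^TSy_\pm$ by $O(\mu)$. Extend $y_\pm$ by zero outside $A$. Then $y^TP_0y$ is the quadratic form of $P_0/[4\sin^2(\theta/2)]$ in the discrete gradient of $y$. The kernel of this form decays rapidly and has diagonal $v+O(1/R)$. The gradient consists of two jumps of size $1+O(\varrho)$, a distance $R/2$ apart, and a remainder. The remainder has maximum $O(\varrho)$ and absolute sum $O(1)$. Hence
\begin{equation}
y_\pm^TSy_\pm=2v+O(\varrho),\qquad \lambda_\pm=(2v\kappa'g_\pm)^{1/2}\,[1+O(\sqrt\varrho)],
\end{equation}
where we used $g_\pm\ge c/\varrho$. With $\epsilon=2/\lambda+O(\lambda^{-3})$ and $\mu R=|q|b$, this is Eq.~(\ref{sqrt}). The same gradient argument for the vector $\mathbf 1$ gives $\mathbf 1^T(P_0)_A\mathbf 1=2v+O(1/R)$, which is the formula for $\sigma^2$.

For $s=0$ we have $S=P_A$. The $\theta=0$ part of $\mathcal L^{-1}$ is annihilated by $QS^{1/2}$, so we may let $\mu\to0$ in Eq.~(\ref{green}). The even term then drops out, because $y_+=\mathbf 1+O(\mu^2)$ and $g_+=O(\mu^{-2})$ at fixed $R$. The odd term is unaffected by $Q$ and gives the stated $\epsilon_-$.

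(b) Now the two components of $(c_{r,s},c_{r,-s}^\dagger)$ are restricted by row projectors $\Pi_1$ and $\Pi_2$ that are shifted by one row. Write
\[
\mathrm{diag}(\Pi_1,-\Pi_2)=\tfrac12(\Pi_1+\Pi_2)\sigma_z+\tfrac12(\Pi_1-\Pi_2),\qquad \Pi_1-\Pi_2=|r\rangle\langle r|-|r+R/2\rangle\langle r+R/2| ,
\]
for a suitable row $r$. Change basis as before and sandwich between $\Xi^\dagger$ and $\Xi$. By the calculation in (a), the first term has norm at most $C/\epsilon_+$. The first row of $\Xi$ is bounded, so the second term equals $\frac12X^{1/2}(\Pi_1-\Pi_2)X^{1/2}$ up to $O(1)$. This matrix has rank two, with eigenvalues
\begin{equation}
\pm\tfrac12\big(X_{0,0}^2-X_{0,R/2}^2\big)^{1/2}=\pm\frac{\kappa'}{4\mu}\,[1+O(\varrho)] .
\end{equation}
Here we used $\mathcal G(0)\pm\mathcal G(R/2)=[\coth(\mu R/4)]^{\pm1}/(2\sinh\mu)\ge c/\varrho$. Since $\mu/\epsilon_+=O(\sqrt\varrho)$, Weyl's inequality gives one energy $8\mu/\kappa'=v\gamma|q|$ with the stated error. All other $\lambda_i$ are at most $C/\epsilon_+$. $\square$

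\section{Particle entanglement}

Reference~\cite{LGVF} also considered $S_2=-\mathrm{Tr}\rho_2\ln\rho_2$, where $\rho_2$ is the normalized state of two bosons. It vanishes for a product state. For the exact ground state we find instead
\begin{equation}\label{S2}
S_2=\ln R-\sum_hW_h\ln W_h+o(1).
\end{equation}
To see this, note that two-body operators do not connect different $\Phi_\tau$. In $\Phi$, the matrix element of $\rho_2$ with four condensate indices is $1-O(1/N)$. Those with exactly three vanish by Lemma 2(ii), and all others are $O(1/N)$ by Lemma 2(i). So $\rho_2$ is within $O(1/N)$ of the mixture of the orthonormal states $\phi_{h,t}\otimes\phi_{h,t}$ with weights $W_h/R$. This gives Eq.~(\ref{S2}).

For $m=1$ we can also find the rate. There are $N_V$ eigenvalues $1/N_V+O(1/N)$, and the others are $O(1/N)$. Up to $O(N^{-2})$, the small ones add up to the probability that two bosons occupy different $\phi_\tau$. This probability is $2\langle\mathcal N\rangle/N+O(N^{-2})$. By Lemma 2(i), $\langle\mathcal N\rangle$ tends to the depletion $n_d=\frac12\sum_{k\ne0}(D_k/\omega_k-1)>0$. Therefore
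\begin{equation}
S_2=\ln N_V+[2n_d+o(1)]\frac{\ln N}N .
\end{equation}
On the six-vortex torus of Ref.~\cite{LGVF}, $S_2$ thus approaches $\ln6$ from above, for both interactions.

\section{Summary}

We have obtained the orbital ES of the exact ground state of a rotating Bose gas at large filling factor. It is periodic in $K_A$ with exponential accuracy, and its levels are given by Eq.~(\ref{main}). For contact interaction on large tori, the soft modes follow the square-root law (\ref{sqrt}), or a linear law when the cut lies next to a condensate orbital. The lowest level grows as $\frac12\ln\nu$, and the particle entanglement tends to the entropy of the superposed lattice positions.

The error bounds of Theorem 1 depend on the torus. It remains open whether the same structure holds at fixed $\nu$ as $N_V\to\infty$, and down to which $\nu$. Equation~(\ref{main}) has no adjustable parameter, so it can serve as a reference for numerical studies of this question.

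\end{document}
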